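# The class number formula for $\mathbb Z_p^r\rtimes\mathbb Z_p$-extensions: counterexamples, and a short proof of a corrected formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Liang and Lim, extending a theorem of Lei, asserts that the $p$-exponents of the class numbers in certain $\mathbb Z_p^r\rtimes\mathbb Z_p$-extensions are $\tau np^{rn}+O(p^{rn})$, where $\tau$ is the rank of an Iwasawa module. We show that this is false for every $r\ge1$. In an explicit tower with $p=5$, $r=1$ and $\tau=5$, the exponent is exactly $(3\cdot5^{n+1}-7)/4-n$. We then give a short proof of a corrected formula under the original hypotheses.

## 1. Introduction

### The statement in question

Let $p$ be an odd prime and $F$ a number field. Let $L/F$ be Galois with group $G=H\rtimes\Gamma$, where $H\cong\mathbb Z_p^r$, $r\ge1$, and $\Gamma=\langle\gamma\rangle\cong\mathbb Z_p$. Angle brackets denote closed subgroups. Let $X$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $L$. The *standard hypotheses* are:

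- **(R1)** $F$ has only one prime above $p$.
- **(R2)** This prime is totally ramified in $L$.
- **(R3)** Only finitely many primes ramify in $L/F$.
- **(R4)** Each of them is finitely decomposed in $L^H/F$.
- **(FG)** $X$ is finitely generated over $\Lambda=\mathbb Z_p[[H]]$. Its rank is denoted by $\tau$.

Put $H_m=H^{p^m}$, $G_{n,m}=H_m\rtimes\Gamma^{p^n}$ and $F_{n,m}=L^{G_{n,m}}$. Write $A(E)$ for the $p$-class group of $E$, put $\ell(M)=\log_p|M|$, and let $e_{n,m}=\ell(A(F_{n,m}))$.

The main theorem of Liang and Lim [LL, Theorem 3.2.1] states that the standard hypotheses imply
$$e_{n,n}=\tau\,np^{rn}+O(p^{rn}).\tag{$\star$}$$

### Previous work

The case $r=1$ of $(\star)$ is stated by Lei [Le, Corollary 5.3]. For abelian $G$, Cuoco and Monsky [CM] proved a formula of the same shape, with a differently defined coefficient. Perbet [Pe] estimated class groups modulo $p^n$ in general $p$-adic Lie towers. For uniform $G$, Lim [Li] showed that the right side of $(\star)$ is an upper bound for $\ell(A(F_{n,n})/p^n)$.

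The papers [Le] and [LL] are still cited as the known noncommutative class number formulas, for example in [Ka]. I know of no earlier counterexample or correction.

### What is new

The aim of this work was a simpler proof of $(\star)$. **No proof at full strength exists, because the statement is false.**

**Theorem A.** Let $p=5$. Let $L^+$ be the maximal pro-$5$ extension of $\mathbb Q$ unramified outside $\{5,11\}$, and put
$$F=\mathbb Q\big(\sqrt{-43},\ \cos\tfrac{2\pi}{11}\big),\qquad L=L^+(\sqrt{-43}).$$
Then $L/F$ satisfies the standard hypotheses with $r=1$, and $X$ is free of rank $\tau=5$ over $\Lambda$. For every $n\ge0$,
$$e_{n,n}=\frac{3\cdot5^{n+1}-7}{4}-n .$$
Thus $e_{n,n}=O(5^n)$, whereas $(\star)$ predicts $5n\cdot5^n+O(5^n)$.

**Theorem B.** For $p=5$ and every $r\ge2$, some extension satisfies the standard hypotheses and violates $(\star)$.

The statement can be repaired either by changing the layers or by adding a hypothesis.

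**Theorem C.** Assume the standard hypotheses, for any odd $p$ and any $r\geq 1$.

1. There is an integer $c\ge0$ such that, uniformly in $m,j\ge0$,
$$e_{m+c+j,\,m}=e_{m+c,\,m}+\tau jp^{rm}+O\big(p^{rm}+jp^{(r-1)m}\big).$$
Moreover, both $e_{2n,n}-e_{n+c,n}$ and $\ell(A(F_{2n,n})/p^n)$ equal $\tau np^{rn}+O(p^{rn})$.

2. Formula $(\star)$ holds under the following extra hypothesis.

   **(D)** The eigenvalues of $\gamma$ on $X_{H_m}\otimes\mathbb Q_p$ have degree over $\mathbb Q_p$ bounded independently of $m$.

The proof in [LL] asserts (D), citing [DL, Corollary 5.4], and uses it to start Iwasawa's formula at a layer independent of $m$. Remark 3.4 shows that (D) fails whenever $\tau>0$ and $\Gamma$ acts on $H$ with infinite image.

The proof of Theorem C uses no pseudo-isomorphisms, no higher homology, no Cuoco–Monsky "structures", and no lemma of [LL] or [Le]. Our counterexamples have $\tau>0$. They do not decide $(\star)$ when $\tau=0$, or for the particular Kummer towers discussed in [LL].

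### Results used

We use class field theory, the Chebotarev density theorem, and the following published results.

- **Iwasawa's lemma** [Wa, Theorem 10.4]. If at most one prime ramifies in a finite Galois $p$-extension $E'/E$ and $A(E)=0$, then $A(E')=0$.
- **The analytic class number formula** [Wa, Theorem 4.17]. An imaginary abelian field has $h^-=Qw\prod_{\psi\text{ odd}}(-\frac12B_{1,\psi})$. Here $Q\in\{1,2\}$ and $w$ is the number of roots of unity.
- **Kida's formula** [Ki], in a special case. Let $E'/E$ be a finite Galois $p$-extension of CM fields, with cyclotomic $\mathbb Z_p$-extensions $E'_\infty/E_\infty$. Suppose that $\mu_p\not\subset E$ and $\mu^-(E)=\lambda^-(E)=0$. Then $\lambda^-(E')=\sum_w(e_w-1)$. The sum is over the primes $w\nmid p$ of $E'^+_\infty$ that split in $E'_\infty$, and $e_w$ is the ramification index over $E_\infty^+$.
- **The exponent bound** [CM, Theorem 2.8], needed only for Theorem C(2). For a finitely generated $\Lambda$-module $M$, there is a constant $c'$ such that $p^{rm+c'}$ kills the torsion subgroup of $M_{H_m}$ for all $m$.

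The idea of producing Iwasawa modules of positive $\Lambda$-rank from Kida's formula is due to Hachimori and Sharifi [HS]. Congruence (2.4) below is the basic congruence for Coleman's norm operator [Co].

Let $v$ be the valuation with $v(p)=1$. The cokernel of an endomorphism of a $\mathbb Z_p$-lattice has length $v(\det)$. We also use the elementary fact
$$v(z-1)>\tfrac1{p-1}\quad\Longrightarrow\quad v(z^{p^i}-1)=v(z-1)+i.\tag{1.1}$$

## 2. Proof of Theorem A

In this section $p=5$. Let $\mathbb Q_\infty=\bigcup\mathbb Q_n$ be the cyclotomic $\mathbb Z_5$-extension of $\mathbb Q$. Put
$$k=\mathbb Q(\sqrt{-43}),\qquad k_n=k\mathbb Q_n,\qquad P=\mathbb Q(\cos\tfrac{2\pi}{11}),$$
so that $F=kP$. The field $k$ has class number one. The prime $5$ is inert in $k$ and in the quintic field $P$. The prime $11$ splits in $k$, and it is inert in $\mathbb Q_\infty$ because $v(11-1)=1$.

### 2.1 The tower

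A pro-$5$ group with procyclic abelianization is procyclic. By the Kronecker–Weber theorem, the maximal pro-$5$ extension of $\mathbb Q$ unramified outside $5$ is therefore $\mathbb Q_\infty$, and the one unramified outside $11$ is $P$.

The next lemma is well known. Theorem A needs only the case $s=0$, $\mathfrak q=11$.

**Lemma 2.1.** Let $B=\mathbb Q_s$. Let $\mathfrak q$ be a prime of $B$ that is inert in $\mathbb Q_\infty$ and has $\mathrm N\mathfrak q\equiv1\pmod5$. Let $B^{\mathfrak q}$ be the maximal pro-$5$ extension of $B$ unramified outside $5\mathfrak q$. Then $B^{\mathfrak q}$ has one prime above $\mathfrak q$, and
$$\operatorname{Gal}(B^{\mathfrak q}/B)=\langle t\rangle\rtimes\langle\sigma\rangle\cong\mathbb Z_5\rtimes\mathbb Z_5,\qquad \sigma t\sigma^{-1}=t^{\mathrm N\mathfrak q}.$$
Here $\langle t\rangle=\operatorname{Gal}(B^{\mathfrak q}/\mathbb Q_\infty)$ is the inertia group at $\mathfrak q$, and $\sigma$ is any Frobenius lift.

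*Proof.* If a decomposition group at $\mathfrak q$ were proper, it would lie in a normal subgroup of index $5$. Then $\mathfrak q$ would split in a cyclic quintic extension of $B$ unramified outside $5$. The only such extension is $\mathbb Q_{s+1}$, in which $\mathfrak q$ is inert.

So the Galois group equals the decomposition group. By tameness it has generators $t,\sigma$ with the stated relation. The inertia field is unramified outside $5$, so it is $\mathbb Q_\infty$.

It remains to show that $t$ has infinite order. Otherwise the fixed field $E$ of $\sigma$ is a totally real field of finite degree $d$. Its maximal pro-$5$ extension unramified outside $5\mathfrak q$ is $B^{\mathfrak q}$, with procyclic group. By class field theory, this group contains the quotient of the pro-$5$ completion of $\prod_{w\mid5\mathfrak q}\mathcal O_{E,w}^\times$ by the image of $\mathcal O_E^\times\otimes\mathbb Z_5$. The former needs at least $d+1$ generators, and the latter is generated by $d-1$ elements. So the quotient is not procyclic, a contradiction. ∎

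Thus
$$\operatorname{Gal}(L/k)=\operatorname{Gal}(L^+/\mathbb Q)=\langle t\rangle\rtimes\langle\sigma\rangle,\qquad\sigma t\sigma^{-1}=t^{11}.$$
The image of $t$ generates $\operatorname{Gal}(P/\mathbb Q)$, so we may choose $\sigma$ to fix $P$. Then
$$G=H\rtimes\Gamma,\qquad H=\langle t^5\rangle,\qquad\Gamma=\langle\sigma\rangle,\qquad G_{n,n}=\langle t^{5^{n+1}},\sigma^{5^n}\rangle .$$
Conditions (R1), (R3) and (R4) are clear, since $L^H=F\mathbb Q_\infty$.

**Lemma 2.2.** Let $E$ be a number field with one prime above $5$, and let $S$ be a set of primes not above $5$. Suppose that $E$ has no cyclic quintic extension unramified outside $S$. Let $\Omega$ be the maximal pro-$5$ extension of $E$ unramified outside $5$ and $S$. Then the prime above $5$ is totally ramified in $\Omega/E$. No intermediate field has a nontrivial unramified pro-$5$ extension.

*Proof.* A proper inertia group at $5$ would lie in a normal subgroup of index $5$, whose fixed field is unramified outside $S$. This proves the first claim. An unramified pro-$5$ extension of an intermediate field lies in $\Omega$, so it is also totally ramified, hence trivial. ∎

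Apply this with $E=P$ and $S=\{11\}$. Since $[F:P]=2$, we obtain (R2). We also find that the plus parts for complex conjugation vanish:
$$X=X^-,\qquad A(F_{n,m})=A(F_{n,m})^-.$$

### 2.2 The Iwasawa module

Call a field *admissible* if it has the form $E=kE^+$, with $E^+$ inside the maximal pro-$5$ extension of $\mathbb Q$. Let $C(E)$ be the minus part of the Galois group of the maximal abelian pro-$5$ extension of $E$ unramified outside $11$.

**Lemma 2.3.** Let $E'/E$ be a Galois extension of admissible fields, possibly infinite, with group $\Delta$. Suppose that it is ramified only above $11$ and above rational primes inert in $k$. Then restriction gives $C(E')_\Delta\cong C(E)$.

*Proof.* Let $N'/E'$ be the extension with group $C=C(E')$. It is Galois over $E^+$. Put $W=\operatorname{Gal}(N'/E)$.

Any involution $\iota\in\operatorname{Gal}(N'/E^+)$ restricts to complex conjugation on $E'$. So it inverts $C$ and acts trivially on $W/C=\Delta$. Given $w\in W$, we can write $\iota w\iota=x^2w$ with $x\in C$, and then $xw$ commutes with $\iota$. Hence $W=C\rtimes Z$, where $Z$ is the centralizer of $\iota$ in $W$. It follows that $(W^{\rm ab})^-=C_\Delta$.

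Let $N/E$ be the subextension with group $(W^{\rm ab})^-$. It contains the extension with group $C(E)$, because the compositum of that extension with $E'$ lies in $N'$. It remains to show that $N/E$ is unramified above each rational prime $q$ inert in $k$.

A decomposition group above $q$ in $\operatorname{Gal}(N'/E^+)$ is not contained in $W$, so it contains an involution $\iota$. This involution normalizes the corresponding inertia group $I\subset W$. Thus $[\iota,I]\subset I\cap C=1$, and $I$ has trivial image in $(W^{\rm ab})^-$. ∎

An admissible number field $E$ does not contain $\mu_5$, so $(\mathcal O_E^\times\otimes\mathbb Z_5)^-=0$. Since $11$ splits in $k$, the ray class sequence becomes
$$0\to R(E)\to C(E)\to A(E)^-\to0,\qquad R(E)\cong\prod_{w\mid11\text{ in }E^+}\mathbb F_w^\times\otimes\mathbb Z_5.\tag{2.1}$$

**Lemma 2.4.** We have $X=C(L)$, and this module is free of rank one over $\mathbb Z_5[[\langle t\rangle]]$.

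*Proof.* In the maximal pro-$5$ extension of $k$, an inertia group above $11$ is procyclic. It maps onto $\langle t\rangle\cong\mathbb Z_5$, hence injectively. So no pro-$5$ extension of $L$ ramifies above $11$, and $C(L)=X^-=X$.

Iwasawa's lemma gives $A(k_n)=0$. By (2.1), $C(k_n)=R(k_n)$ is cyclic of order $5^{n+1}$. By Lemma 2.3 the transition maps between these groups are surjective, and
$$X/(t-1)X=C(k_\infty)=\varprojlim C(k_n)\cong\mathbb Z_5 .$$
By Nakayama's lemma for compact modules, $X$ is cyclic over $\mathbb Z_5[[\langle t\rangle]]$.

Let $L_m$ be the fixed field of $t^{5^m}$. Its real subfield has one prime above $11$. That prime splits in $L_m$ and has ramification index $5^m$ over $\mathbb Q_\infty$. By Kida's formula, the quotient $C(L_m)$ of $X$ has $\mathbb Z_5$-rank at least $5^m-1$. Every proper quotient of $\mathbb Z_5[[\langle t\rangle]]$ has finite $\mathbb Z_5$-rank, by Weierstrass preparation. Hence $X$ is free. ∎

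Since $H=\langle t^5\rangle$, condition (FG) holds and $\tau=5$.

### 2.3 One class number

**Lemma 2.5.** $e_{0,0}=2$.

*Proof.* Let $\chi=\left(\frac{\cdot}{43}\right)$. The odd characters of $F$ are $\chi$ and the four characters $\chi\varphi$, where $\varphi$ has conductor $11$ and order $5$. We have $B_{1,\chi}=-1$ and $5\nmid Qw$. So it suffices to prove that $v(B_{1,\chi\varphi})=\frac12$.

Put $\beta(c)=\frac1{43}\sum_{j=0}^{42}j\chi(j+c)$. Shifting the index gives $\beta(c+1)-\beta(c)=\chi(c)$. In
$$B_{1,\chi\varphi}=\frac1{473}\sum_{a=0}^{472}a\chi(a)\varphi(a),$$
write $a=b+11j$ with $0\le b\le10$. Since $\chi(4)=1$, we have $\chi(b+11j)=\chi(4b+j)$. As $\chi$ and $\varphi$ each sum to zero over a period,
$$B_{1,\chi\varphi}=\sum_{b=1}^{10}\varphi(b)\beta(4b)=\sum_{b=1}^{10}\varphi(b)\sum_{0<i<4b}\chi(i).$$
The nonzero squares modulo $43$ are
$$1,4,6,9,10,11,13,14,15,16,17,21,23,24,25,31,35,36,38,40,41.$$
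With $\xi=\varphi(2)$, a primitive fifth root of unity, this gives the following table.

| $b$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $\sum_{0<i<4b}\chi(i)$ | −1 | −1 | 1 | 3 | 3 | 3 | 3 | 1 | −1 | −1 |
| $\varphi(b)$ | $1$ | $\xi$ | $\xi^3$ | $\xi^2$ | $\xi^4$ | $\xi^4$ | $\xi^2$ | $\xi^3$ | $\xi$ | $1$ |

Therefore
$$B_{1,\chi\varphi}=2(-1-\xi+3\xi^2+\xi^3+3\xi^4)=4\xi^3(1+2\xi+2\xi^{-1})=\pm4\xi^3\sqrt5 .\qquad∎$$

### 2.4 All the class numbers

Let $y$ generate $X$ over $\mathbb Z_5[[\langle t\rangle]]$, and write $\sigma y=U(t)y$. Then $\sigma(f(t)y)=f(t^{11})U(t)y$ for every $f$. Hence
$$\sigma^{5^n}y=U_n(t)y,\qquad U_n(t)=\prod_{i=0}^{5^n-1}U(t^{11^i}).$$
Since $11^{5^n}\equiv1\pmod{5^{n+1}}$, the element $\sigma^{5^n}$ acts on $X/(t^{5^{n+1}}-1)X$ as multiplication by $U_n(t)$. By Lemma 2.3,
$$\ell(C(F_{n,n}))=\sum_{\zeta^{5^{n+1}}=1}v(U_n(\zeta)-1).$$
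The term $\zeta=1$ is $\ell(C(k_n))=\ell(R(k_n))$. This equals $\ell(R(F_{n,n}))$, because $F_{n,n}/k_n$ is totally ramified above $11$. So (2.1) gives
$$e_{n,n}=\sum_{\zeta^{5^{n+1}}=1,\ \zeta\ne1}v(U_n(\zeta)-1).\tag{2.2}$$
For $n=0$ the four numbers $U(\zeta)-1$ are conjugate over $\mathbb Q_5$. Lemma 2.5 therefore shows that
$$v(U(\zeta)-1)=\tfrac12\quad\text{for every }\zeta\text{ of order }5.\tag{2.3}$$

For every polynomial $f\in\mathbb Z_5[x]$ we have
$$\prod_{\eta^{5^j}=1}f(\eta x)\equiv f(x^{5^j})\pmod5.\tag{2.4}$$
Indeed, both sides lie in $\mathbb Z_5[x]$, and both reduce to $f(x)^{5^j}$ modulo the maximal ideal of $\mathbb Z_5[\mu_{5^j}]$.

Let $\zeta$ have order $5^{j+1}$, with $0\le j\le n$. For $0\le i<5^n$, the elements $\zeta^{11^i}$ run through $\zeta\mu_{5^j}$, each $5^{n-j}$ times. Apply (2.4) to a polynomial representing $U$ modulo $t^{5^{n+1}}-1$. We get
$$U_n(\zeta)=z^{5^{n-j}},\qquad z=\prod_{\eta^{5^j}=1}U(\eta\zeta)\equiv U(\zeta^{5^j})\pmod5 .$$
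By (2.3), $v(z-1)=\frac12>\frac14$. So (1.1) gives
$$v(U_n(\zeta)-1)=n-j+\tfrac12.\tag{2.5}$$
There are $4\cdot5^j$ roots of unity of order $5^{j+1}$. Substituting in (2.2),
$$e_{n,n}=\sum_{j=0}^n4\cdot5^j\big(n-j+\tfrac12\big)=\frac{3\cdot5^{n+1}-7}4-n .$$
This proves Theorem A. ∎

## 3. Proof of Theorem C

Now $p$ and $L/F$ are arbitrary, subject to the standard hypotheses. The first lemma is a variant of the descent in [Le, §2]. The second is a weak form of estimates of Harris [Ha] and Perbet [Pe]. We prove both directly.

**Lemma 3.1.** There is a surjection $X_{G_{n,m}}\to A(F_{n,m})$ whose kernel is finite of length $O((n+m+1)p^{(r-1)m})$.

*Proof.* Let $\mathcal M/L$ be the extension with group $X$, and put $E=F_{n,m}$. By (R2), $\operatorname{Gal}(\mathcal M/E)=X\rtimes I$, where $I$ is an inertia group above $p$. Since $E$ has one prime above $p$, the largest abelian subextension of $\mathcal M/E$ unramified above $p$ has group $X_{G_{n,m}}$. This group maps onto $A(E)$. The kernel is generated by the inertia groups at the primes $w\nmid p$ of $E$ that ramify in $L$.

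Each such inertia group is a quotient of $\mathbb F_w^\times\otimes\mathbb Z_p$. The residue degree of $w$ over $F$ divides $p^{n+rm}$, so this group has length at most $n+rm+O(1)$.

By (R3) and (R4), only finitely many primes of $L^H$ ramify in $L$. Each has a nontrivial inertia group in $H$, whose image in $H/H_m$ has index $O(p^{(r-1)m})$. Since $L^H/F$ is unramified outside $p$ and $E\subset L^{H_m}$, there are $O(p^{(r-1)m})$ primes $w$. ∎

**Lemma 3.2.** Let $M$ be a finitely generated $\Lambda$-module of rank $\rho$. Uniformly in $m,j\ge0$,
$$\rho jp^{rm}\ \le\ j\operatorname{rank}_{\mathbb Z_p}M_{H_m}\ \le\ \ell(M_{H_m}/p^j)\ \le\ \rho jp^{rm}+O\big(p^{rm}+jp^{(r-1)m}\big).$$
In particular, letting $j\to\infty$, we have $\operatorname{rank}_{\mathbb Z_p}M_{H_m}=\rho p^{rm}+O(p^{(r-1)m})$.

*Proof.* The rank of a presentation matrix cannot increase under specialization. So each of the $p^{rm}$ characters of $H/H_m$ occurs at least $\rho$ times in $M_{H_m}\otimes\overline{\mathbb Q}_p$. This proves the first inequality. The second is clear.

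The function $M\mapsto\ell(M_{H_m}/p^j)$ is subadditive in short exact sequences. Filter $M$ with quotients $\Lambda/\mathfrak P$, where $\mathfrak P$ is prime. The zero ideal occurs $\rho$ times and contributes $jp^{rm}$ each time. A prime containing $p$ contributes at most $p^{rm}$.

Any other prime contains an element $f\notin p\Lambda$. Writing $\Lambda=\mathbb Z_p[[T_1,\dots,T_r]]$ as usual, it contributes at most
$$j\cdot\dim_{\mathbb F_p}\mathbb F_p[[T_1,\dots,T_r]]/(\bar f,T_1^{p^m},\dots,T_r^{p^m}).$$
Let $T_1^{a_1}\cdots T_r^{a_r}$ be the least monomial of $\bar f$ in the degree-lexicographic order. Modulo $\bar f$, its multiples can be rewritten in terms of larger monomials. So the quotient is spanned by the monomials not divisible by it and with all exponents below $p^m$. There are at most $(a_1+\dots+a_r)p^{(r-1)m}$ of these. ∎

**Lemma 3.3.** There is an integer $c\geq 0$ such that $\gamma^{p^{m+c}}$ acts trivially on $X_{H_m}/p$ for every $m$.

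*Proof.* Let $\mathfrak m$ be the maximal ideal of $\Lambda$. Some power $\delta=\gamma^{p^a}$ acts trivially on the finite groups $X/\mathfrak mX$ and $\mathfrak m/\mathfrak m^2$. It then acts trivially on every $\mathfrak m^iX/\mathfrak m^{i+1}X$. Since $\mathfrak m^{rp^m}\subset(p,T_1^{p^m},\dots,T_r^{p^m})$, the operator $(\delta-1)^{rp^m}$ kills $X_{H_m}/p$. In characteristic $p$ we have $\delta^{p^{m+r}}-1=(\delta-1)^{p^{m+r}}$, so $c=a+r$ works. ∎

**Proof of Theorem C(1).** We run the usual argument for Iwasawa's formula, starting at the layer given by Lemma 3.3. Put
$$Y=X_{H_m},\qquad\theta=\gamma^{p^{m+c}},\qquad Z=(\theta-1)Y\subset pY.$$
By Lemma 3.1, $Z$ has finite index in $Y$. Since $p$ is odd, the operator
$$\nu=1+\theta+\dots+\theta^{p-1}=\sum_{i=1}^p\binom pi(\theta-1)^{i-1}$$
satisfies $(\nu-p)Y\subset p^2Y$. Nakayama's lemma gives $\nu Y=pY$, so $(\theta^p-1)Y=pZ$. Repeating this with $\theta^p,\theta^{p^2},\dots$ gives $(\theta^{p^j}-1)Y=p^jZ$. Therefore
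$$\ell(X_{G_{m+c+j,m}})-\ell(X_{G_{m+c,m}})=\ell(Z/p^jZ)=j\operatorname{rank}_{\mathbb Z_p}Y+\ell(Z[p^j]).$$
The right side lies between $j\operatorname{rank}_{\mathbb Z_p}Y$ and $\ell(Y/p^j)$, because $Z[p^j]\subset Y[p^j]$. Lemmas 3.1 and 3.2 now give the first formula.

Taking $m=n$ and $j=n-c$ gives the estimate for $e_{2n,n}-e_{n+c,n}$. For these values, the group $X_{G_{2n,n}}/p^n=Y/(p^{n-c}Z+p^nY)$ has length between $\ell(Y/p^{n-c})$ and $\ell(Y/p^n)$. The same two lemmas give the estimate for $\ell(A(F_{2n,n})/p^n)$. ∎

**Proof of Theorem C(2).** For any finitely generated $\Lambda$-module $M$, Lemma 3.2 gives $\ell(M_{H_m}[p^j])=O(p^{rm}+jp^{(r-1)m})$. The exponent bound, with $j=rm+c'$, then yields
$$\ell\big((M_{H_m})_{\rm tors}\big)=O(p^{rm}).\tag{3.1}$$

Let $V_m$ be $X_{H_m}$ modulo torsion. Each eigenvalue $\alpha$ of $\gamma$ on $V_m$ has $v(\alpha-1)>0$. By (D), these valuations are bounded away from zero. So there is an integer $b$, independent of $m$, with $\alpha^{p^b}\equiv1\pmod p$ for all $\alpha$. For $n\ge b$, Lemma 3.1, (3.1) and (1.1) give
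$$e_{n,n}=\sum_\alpha v(\alpha^{p^n}-1)+O(p^{rn})=\ell\big(V_n/(\gamma^{p^b}-1)V_n\big)+(n-b)\operatorname{rank}V_n+O(p^{rn}),$$
where $\alpha$ runs over the eigenvalues on $V_n$. By Lemma 3.2, it remains to show that the first term on the right is $O(p^{rn})$.

The element $\gamma$ permutes the $H$-eigenspaces of $V_n\otimes\overline{\mathbb Q}_p$. On the sum of an orbit of length $p^i$, its eigenvalues are stable under multiplication by $\mu_{p^i}$. The congruence $\alpha^{p^b}\equiv1\pmod p$ forces $i\le b$. Hence $\gamma^{p^b}$ commutes with $H$ on $V_n$.

It follows that $V_n/(\gamma^{p^b}-1)V_n$ is a quotient of $M_{H_n}$, where $M$ is the quotient of $X$ by the $\Lambda$-submodule generated by $(\gamma^{p^b}-1)X$. The group $M_{H_n}$ is finite, being a quotient of $X_{G_{b,n}}$. Now (3.1) completes the proof. ∎

**Remark 3.4 (where the published proof fails).** We have just seen that (D) bounds the lengths of the $\Gamma$-orbits of the characters of $H$ occurring in the $V_m$. If $\tau>0$, every character of finite order occurs, by the proof of Lemma 3.2. So (D) is false whenever $\tau>0$ and $\Gamma$ acts on $H$ with infinite image.

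The starting layer $m+c$ in Theorem C(1) is optimal in general, up to the constant. Suppose it could be replaced by $m-d(m)$, with $0\le d(m)\le m$ unbounded. In the tower of Theorem A, taking $j=d(m)$ would give $e_{m,m}\ge5d(m)5^m-O(5^m)$, which is false.

## 4. Proof of Theorem B

We return to $p=5$ and the notation of Section 2. We enlarge $L$, and show that $(\star)$ cannot hold over both of two base fields. Fix $r\ge2$, choose $s$ with $5^s>r$, and put $B=\mathbb Q_s$.

**Auxiliary primes.** The unit group of $B$ has rank $5^s-1\ge r$, and $(\mathcal O_B/11)^\times$ is cyclic. So there are units $\epsilon_2,\dots,\epsilon_r\equiv1\pmod{11}$ forming part of a system of fundamental units.

The elements $\zeta_{5^{s+1}},\epsilon_2,\dots,\epsilon_r$ are independent modulo fifth powers in $B(\mu_5)=\mathbb Q(\mu_{5^{s+1}})$, as one sees by taking norms to $B$. The Kummer extension they define does not contain $k$, being unramified at $43$. By Chebotarev's theorem there are primes $\mathfrak q_2,\dots,\mathfrak q_r$ of $B$, prime to $5\cdot11\cdot43$, such that:

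- $\mathfrak q_i$ splits completely in $B(\mu_5)$, and is inert in $\mathbb Q_{s+1}$ and in $kB$;
- $\epsilon_j$ is a fifth power modulo $\mathfrak q_i$ if and only if $j\ne i$.

Put $S=\{11,\mathfrak q_2,\dots,\mathfrak q_r\}$. The $\epsilon_j$ generate $\prod_i\mathbb F_{\mathfrak q_i}^\times\otimes\mathbb Z_5$. So the ray class groups of $B$ modulo $11$ and modulo $11\prod\mathfrak q_i$ have the same $5$-part.

The maximal pro-$5$ extension of $B$ unramified outside $11$ is $PB$, since it lies in $L^+$ and $L^+/PB$ is totally ramified at $5$. The maximal pro-$5$ extension of $B$ unramified outside $S$ therefore has abelianized group of order $5$, so it too is $PB$. Hence Lemma 2.2 applies to $PB$ and the primes above $S$.

**The tower.** Put $L'=L\,B^{\mathfrak q_2}\cdots B^{\mathfrak q_r}$. By Lemma 2.1, $\mathcal H=\operatorname{Gal}(L'/k_\infty)$ is the direct product of its inertia groups at the $r$ primes in $S$. Thus
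$$\mathcal H=\langle t\rangle\times K,\qquad K=\operatorname{Gal}(L'/L)\cong\mathbb Z_5^{r-1},$$
where $\langle t\rangle$ is the inertia group at $11$.

By the same lemma, $\operatorname{Gal}(\mathbb Q_\infty/B)\cong1+5^{s+1}\mathbb Z_5$ acts on each factor through the cyclotomic character. So a lift $\gamma\in\operatorname{Gal}(L'/kB)$ of $\sigma^{5^s}$ acts on $\mathcal H$ by $h\mapsto h^u$, where $u=11^{5^s}$ and $v(u-1)=s+1$.

**The module.** Let $X'$ be the unramified Iwasawa module of $L'$. Its plus part vanishes by Lemma 2.2, and $X'=C(L')$ as in Lemma 2.4. The rational primes below the $\mathfrak q_i$ are inert in $k$, so Lemma 2.3 gives $X'_K=X$. By Nakayama's lemma, a lift $y'$ of $y$ generates $X'$ over $\mathbb Z_5[[\mathcal H]]$.

The real subfield of the fixed field of $\mathcal H^{5^m}$ has $5^{(r-1)m}$ primes above $11$, each with ramification index $5^m$. By Kida's formula over $kB$, the $\mathcal H^{5^m}$-coinvariants of $X'$ have rank at least $5^{rm}-5^{(r-1)m}$. By Lemma 3.2, $X'$ is not torsion. Being cyclic, it is free of rank one.

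Write $\gamma y'=U'y'$. The image of $U'$ in $\mathbb Z_5[[\mathcal H/K]]$ is $U_s$.

**Two base fields.** For $a\in\{s,s+1\}$, put $H^{(a)}=\langle t^{5^a}\rangle\times K$. Let $F^{(a)}$ be the fixed field of $H^{(a)}\rtimes\langle\gamma\rangle$. It contains $FB$. By Lemma 2.2 and the preceding paragraphs, $L'/F^{(a)}$ satisfies the standard hypotheses with $\tau=5^a$, and the class groups of its layers have trivial plus part.

Since $u^{5^n}\equiv1\pmod{5^{s+n+1}}$, the element $\gamma^{5^n}$ acts trivially on $\mathcal H/(H^{(a)})^{5^n}$. As in Section 2.4,
$$\ell\big(C(F^{(a)}_{n,n})\big)=\sum_\psi v\Big(\prod_{i=0}^{5^n-1}\psi^{u^i}(U')-1\Big),$$
where $\psi$ runs over the characters of $\mathcal H/(H^{(a)})^{5^n}$.

Consider a character $\psi$ that occurs for $a=s+1$ but not for $a=s$. There are $4\cdot5^{s+rn}$ of these. The root of unity $\zeta=\psi(t)$ has order $5^{s+n+1}$, and $\psi^{5^n}$ is trivial on $K$.

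All values of $\psi$ on $\mathcal H$ are powers of $\zeta$. So there is $f\in\mathbb Z_5[x]$ with $\psi^e(U')=f(\zeta^e)$ for all integers $e$. By (2.4),
$$\prod_{i=0}^{5^n-1}\psi^{u^i}(U')=\prod_{\eta^{5^n}=1}f(\eta\zeta)\equiv f(\zeta^{5^n})=U_s(\zeta^{5^n})\pmod5 .$$
Since $\zeta^{5^n}$ has order $5^{s+1}$, formula (2.5) shows that $\psi$ contributes exactly $\frac12$.

Finally, $F^{(s+1)}_{n,n}/F^{(s)}_{n,n}$ is totally ramified at every prime above $11$. So the groups $R$ in (2.1) have the same order for the two fields. Therefore
$$\ell\big(A(F^{(s+1)}_{n,n})\big)-\ell\big(A(F^{(s)}_{n,n})\big)=2\cdot5^{s+rn}.$$
If $(\star)$ held for both $L'/F^{(s)}$ and $L'/F^{(s+1)}$, this difference would be $4n\cdot5^{s+rn}+O(5^{rn})$. So $(\star)$ fails for at least one of them. ∎
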